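\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Zpq}{(Z,p,q)}
\newcommand{\Zpqs}{(Z^{\mathrm{sm}},p,q)}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
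\DeclareMathOperator{\lct}{lct}

\title{A short construction of the moduli space of H-stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of DeVleming's theorem that H-stable pairs $(X,D)$, which compactify the moduli of surfaces in $\PP^3$ and of divisors on other Fano varieties, form a proper Deligne--Mumford stack. The definition of these pairs involves an $\epsilon>0$ that depends on the pair, and the problem is to make it uniform. We do so by bounding the multiplicity of $D$ along one well-chosen divisor. This gives a formula for $\epsilon$ and needs no assumption on smoothability, dimension or degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper revisits the compactification of the moduli space of degree $d$ surfaces in $\PP^3$ constructed by DeVleming \cite{DeV}. For plane curves, Hacking \cite{Hac} obtained a modular compactification by letting the plane degenerate together with the curve. DeVleming extended this to a Fano variety $Z$ of any dimension $n$. Given integers $0<q<p$, her \emph{H-stable pairs} $(X,D)$ satisfy $pK_X+qD\sim0$, and $(X,(\frac qp+\epsilon)D)$ is a stable pair for some $\epsilon>0$. They are called $\Zpq$ H-stable if $X$ is Cohen--Macaulay with the volume of $Z$, and $\Zpqs$ H-stable if $X$ smooths to a deformation of $Z$; see Definition \ref{def:H}. Our purpose is to give a simpler proof of her main theorem.

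\begin{theorem}[{\cite[Theorem 1.1]{DeV}}]\label{thm:main}
For every smooth Fano variety $Z$ and all $0<q<p$, the moduli stack $\cM_{\Zpqs}$ of $\Zpqs$ H-stable pairs is a proper Deligne--Mumford stack.
\end{theorem}

Smoothability plays no role in the argument, which also proves the following. The case $Z=\PP^3$, $(p,q)=(d,4)$ with $d$ odd is \cite[Theorem 1.2]{DeV}, and the general case follows from work of Birkar \cite{Bir,BirMod}.

\begin{theorem}\label{thm:all}
For every Fano variety $Z$ and all $0<q<p$, the moduli stack $\cM_{\Zpq}$ of $\Zpq$ H-stable pairs is a proper Deligne--Mumford stack.
\end{theorem}

Stable pairs with a \emph{fixed} coefficient and volume have a proper moduli stack \cite{HMX18,Kol23}. As the introduction of \cite{DeV} explains, this does not settle the matter, because nothing in the definition keeps $\epsilon$ away from zero. We remove that obstacle directly. Let $\delta_m>0$ be the infimum of the volumes $(K_V+B)^m$ of $m$-dimensional projective log canonical pairs with $K_V+B$ ample and with \emph{standard coefficients}, that is, coefficients in $\{1-\frac1k: k\ge1\}\cup\{1\}$. Thus $\delta_0=1$ and $\delta_1=\frac1{42}$.

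\begin{theorem}\label{thm:epsilon}
If $(X,D)$ is $\Zpq$ H-stable, then $(X,(\frac qp+\epsilon)D)$ is semi log canonical for
\[
0\le \epsilon\le\epsilon_0:=\frac{\delta_{n-1}\,q^n}{p^2(p-q)^{n-1}(-K_Z)^n}.
\]
For surfaces of degree $d$ in $\PP^3$, this reads $\epsilon_0=\delta_2/(d^2(d-4)^2)$.
\end{theorem}

Here is the idea. The largest admissible $\epsilon$ is a ratio $a_E/m_E$, where $E$ is a divisor over $X$, $a_E\ge\frac1p$ is its log discrepancy for $(X,\frac qpD)$, and $m_E$ is the multiplicity of $D$ along $E$. We choose $E$ so that it survives, with coefficient one, on a suitable log canonical model. By adjunction it has degree at least $\delta_{n-1}$ there. The degree of the whole pullback of $D$ is bounded in terms of $D^n$, so $m_E$ is bounded.

\subsection{A map of this paper.}
Section \ref{sec:pairs} compares our proof with the earlier ones, gives the definitions, and states the results we quote. Section \ref{sec:moduli} proves the three theorems. The proof of \cite[Theorem 1.2]{DeV} passes through the assertion \cite[Theorem 1.6]{DeV} that pairs of odd degree have divisorial log terminal normalization. We do not use that assertion, and Section \ref{sec:nine} shows that it fails in degree nine. Numbered references to \cite{DeV} are to its arXiv version.

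\section{H-stable pairs}\label{sec:pairs}

We work over $\C$ and follow \cite{KM,Kol13} for singularities of pairs. Section \ref{ss:bounded} is valid over any algebraically closed field of characteristic zero, so it applies to geometric fibers. A \emph{curve germ} $0\in T$ is the spectrum of the local ring of a smooth curve at a closed point, and $T^\times$ is its generic point.

\subsection{Previous work}

Two routes to Theorem \ref{thm:main} are in the literature. The first, due to Koll\'ar and Xu \cite{KX} and followed in \cite{DeV}, treats one component of the moduli space at a time. It compactifies a universal family by the weak semistable reduction of Abramovich and Karu, runs a minimal model program for locally stable families over a higher dimensional base, and passes to a relative canonical model. Algebraicity is then obtained in \cite{DeV} from the deformation theory of canonical covers.

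The second route, due to Birkar, is the closest to ours. He proves that a uniform $\epsilon$ exists, for a more general class of polarized Calabi--Yau pairs \cite[Theorem 1.7]{Bir}, and then applies the theory of stable pairs with fixed coefficients. His proof extracts divisors of small log discrepancy, applies his effective birationality theorem for nef and big Weil divisors, builds a birationally bounded family, and compares singularities with that family. The birationality theorem is the main result of \cite{Bir}, and its proof uses the boundedness of Fano varieties.

We keep Birkar's plan of reducing to a fixed coefficient. We replace his proof of uniformity by Proposition \ref{prop:lct}, an intersection computation on a single pair. Like him, we take as given the moduli theory for a fixed coefficient, Theorem \ref{thm:KSBA}. That theorem is deep, but it gives no control of $\epsilon$. Our two other substantial inputs, Theorems \ref{thm:BCHM} and \ref{thm:delta}, are already ingredients of its proof. Beyond these, we need no semistable reduction, no minimal model program in families, no effective birationality or birationally bounded families, and no boundedness of Fano varieties.

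Several devices below are borrowed. Step 1 of Proposition \ref{prop:lct} is a form of the usual tie-breaking trick. Bounding the degree of a boundary by a volume, and bounding degrees of components from below by adjunction, are techniques from the work of Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX13,HMX14,HMX18}. Proposition \ref{prop:limit} uses the principle that lowering the coefficient creates no new components in a stable limit. This is familiar from wall crossing \cite{Has,ABIP}, and we prove the case we need.

\subsection{Definitions}

Fix a Fano variety $Z$ of dimension $n$ and integers $0<q<p$. Put $c=q/p$ and $v=(-K_Z)^n$.

\begin{definition}[{\cite[Definitions 2.1 and 2.2]{DeV}}]\label{def:H}
Let $X$ be connected and projective of dimension $n$, and let $D$ be an effective $\Q$-Cartier $\Z$-divisor on $X$. Consider the conditions:
\begin{enumerate}[(a)]
\item for some $\epsilon>0$, the pair $(X,(c+\epsilon)D)$ is slc and $K_X+(c+\epsilon)D$ is ample;
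\item $pK_X+qD\sim0$;
\item $X$ is Cohen--Macaulay and $(-K_X)^n=v$;
\item $(X,D)$ has a deformation $(\cX,\cD)$ over a curve germ, with $K_{\cX}$ and $\cD$ $\Q$-Cartier, in which the general fiber of $\cX$ is smooth and deformation equivalent to $Z$.
\end{enumerate}
The pair is \emph{$\Zpq$ H-stable} if (a), (b) and (c) hold. For smooth $Z$, it is \emph{$\Zpqs$ H-stable} if (a), (b) and (d) hold.
\end{definition}

Conditions (a) and (b) make $D$ and $-K_X$ ample, and (c) then gives $D^n=v/c^n$.

By a \emph{family} $(\cX,\cD)\to S$ we mean a flat projective morphism with connected demi-normal geometric fibers of dimension $n$, together with an effective K-flat relative Mumford divisor \cite[Chapter 7]{Kol23}. There is an open subset of $\cX$, whose complement has codimension at least two in each fiber, on which $\omega_{\cX/S}$ and $\cO(\cD)$ are invertible. For $i,j\in\Z$, let
\[
\cL_{i,j}=\omega_{\cX/S}^{[i]}(j\cD)
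\]
be the pushforward of $\omega_{\cX/S}^{\otimes i}(j\cD)$ from this subset. We call $\cL_{i,j}$ \emph{compatible} if it is flat over $S$ and its formation commutes with every base change. A compatible sheaf that is invertible on a fiber is invertible near that fiber.

\begin{definition}\label{def:stack}
The objects of $\cM_{\Zpq}$ are the families whose geometric fibers are $\Zpq$ H-stable and for which every $\cL_{i,j}$ is compatible. For smooth $Z$, let $\cU\subset\cM_{\Zpq}$ be the open substack where $X$ is smooth and deformation equivalent to $Z$. Then $\cM_{\Zpqs}$ is the scheme-theoretic closure of $\cU$.
\end{definition}

Compatibility says that the local covers making $K_X$ and $D$ Cartier deform along with $X$. This is the $q$-$\Q$-Gorenstein condition of \cite[Section 3.2]{DeV}. Smoothable families are defined there by the same closure, taken in a versal deformation. We check in Section \ref{ss:alg} that the points of the closure are exactly the $\Zpqs$ H-stable pairs.

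\begin{definition}
Let $t\in(0,1)$ be rational. A family is \emph{$t$-stable} if $K_{\cX/S}+t\cD$ is $\Q$-Cartier and relatively ample, the fibers $(X_s,tD_s)$ are slc, and $\cL_{m,mt}$ is compatible whenever $m,mt\in\Z$. Over a reduced base, the last condition and K-flatness are automatic \cite[Chapters 4 and 7]{Kol23}.
\end{definition}

\subsection{Quoted results}

The proof of Theorem \ref{thm:epsilon} uses the following two theorems.

\begin{theorem}[{\cite[Theorem 1.2]{BCHM}}]\label{thm:BCHM}
A projective klt pair with big log canonical divisor has a log canonical model.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{HMX14}}]\label{thm:delta}
The number $\delta_m$ is positive for every $m$.
\end{theorem}

The passage to stacks uses the theory for a fixed coefficient and three standard facts about families.

\begin{theorem}[{\cite[Chapter 8]{Kol23}, \cite{HMX18}}]\label{thm:KSBA}
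For fixed $n$, $t$ and $V$, the $t$-stable families with $(K_{X_s}+tD_s)^n=V$ form a proper Deligne--Mumford stack.
\end{theorem}

\begin{theorem}\label{thm:facts}
Let $(\cX,\cD)\to S$ be a family over a noetherian $\C$-scheme.
\begin{enumerate}[\upshape(1)]
\item Suppose that $S$ is a curve germ, $K_{\cX}+t\cD$ is $\Q$-Cartier and $(X_0,tD_0)$ is slc. Then $(\cX,X_0+t\cD)$ is slc. If $\cD$ is also $\Q$-Cartier, then every $\cL_{i,j}$ is compatible \cite[Section 2.1 and Proposition 2.79]{Kol23}.
\item For each $(i,j)$ there is a locally closed decomposition $S_{i,j}\to S$ such that a morphism $S'\to S$ factors through it exactly when the sheaf $\cL_{i,j}$ of the pulled back family is compatible \cite[Theorem 21]{Kol08}, \cite[Chapter 9]{Kol23}.
\item If $S$ is connected, the fibers $X_s$ are slc, and one of them is Cohen--Macaulay, then all are \cite[Corollary 7.13]{KK}, \cite[Corollary 6.32]{Kol13}.
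\end{enumerate}
\end{theorem}

\section{The moduli space}\label{sec:moduli}

\subsection{Boundedness}\label{ss:bounded}

We begin with the estimate on a single normal variety.

\begin{proposition}\label{prop:lct}
Let $X$ be a normal projective variety of dimension $n$, let $\Delta$ be a reduced divisor, and let $D$ be an effective ample $\Q$-Cartier $\Z$-divisor. Suppose that $p(K_X+\Delta)+qD\sim0$ and that $(X,\Delta+(c+\epsilon)D)$ is lc for some $\epsilon>0$. Then
\[
\lambda:=\lct(X,\Delta+cD;D)\ \ge\ \frac{\delta_{n-1}}{p\,(1-c)^{n-1}D^n}.
\]
\end{proposition}

\begin{proof}
Let $\pi\colon Y\to X$ be a projective log resolution of $(X,\Delta+D)$. Let $\Gamma=\sum E_i$ be the reduced divisor formed by the exceptional divisors and the strict transforms of the components of $\Delta+D$. Write
\[
K_Y+\Gamma=\pi^*(K_X+\Delta+cD)+\sum a_iE_i,\qquad N:=\pi^*D=\sum m_iE_i.
\]
Since $p(K_X+\Delta+cD)$ is Cartier, we have $a_i\in\frac1p\Z_{\ge0}$. Moreover $\lambda=\min_{m_i>0}a_i/m_i>0$. Let $I$ be the set of indices attaining the minimum. Then $a_i\ge\frac1p$ for $i\in I$, so it suffices to find one $i\in I$ with
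\begin{equation}\label{eq:goal}
m_i\,\delta_{n-1}\le(1-c)^{n-1}D^n.
\end{equation}
All perturbations below are rational.

\smallskip
\noindent\textbf{Step 1: choice of the divisor.}
We have $K_Y+\Gamma\sim_\Q\lambda N+P$, where $P=\sum(a_i-\lambda m_i)E_i\ge0$. As $N$ is nef and big, $N\sim_\Q A_0+G_0$ with $A_0$ ample and $G_0\ge0$. Put
\[
\gamma=\min_{i\in I}\frac{\mult_{E_i}G_0}{m_i}\ge0.
\]
Let $E=E_i$, with $i\in I$, attain this minimum, and write $m_E=m_i$. For $0<\eta<\lambda$,
\[
K_Y+\Gamma\sim_\Q A+G,\qquad A=(\lambda-\eta+\eta\gamma)N+\eta A_0,\qquad G=P+\eta(G_0-\gamma N),
\]
and $A$ is ample. By the choice of $\gamma$, the coefficient of $G$ is nonnegative along each $E_j$ with $j\in I$, and is zero along $E$. Every other component of $N$ lies in $\Supp P$. Hence, for small $\eta$, we have $G\ge0$ and $E\not\subset\Supp G$.

\smallskip
\noindent\textbf{Step 2: the degree of $E$ is at least $\delta_{n-1}$.}
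Choose an integer $k\geq 2$ such that $A_1=A-\frac1k(\Gamma-E)$ is ample, and set
\[
\Theta=E+\bigl(1-\tfrac1k\bigr)(\Gamma-E).
\]
The pair $(Y,\Theta)$ is plt with standard coefficients, and $K_Y+\Theta\sim_\Q A_1+G$.

Since $E\not\subset\Supp G$, the pair $(Y,\Theta+\alpha G)$ is plt for small $\alpha>0$. For $0<\beta\ll\alpha$ the divisor $\alpha A_1+\beta E$ is ample. Take a general effective $H\sim_\Q\alpha A_1+\beta E$ with small coefficients. Then $(Y,\Theta+\alpha G-\beta E+H)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $(1+\alpha)(K_Y+\Theta)$. By Theorem \ref{thm:BCHM} this pair has a log canonical model $\phi\colon Y\dashrightarrow Y'$, which is therefore also the log canonical model of $(Y,\Theta)$.

Put $\Theta'=\phi_*\Theta$. Then $K_{Y'}+\Theta'$ is ample, and on a common resolution $g\colon W\to Y$, $h\colon W\to Y'$ we have
\begin{equation}\label{eq:M}
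M:=h^*(K_{Y'}+\Theta')\le g^*(K_Y+\Theta).
\end{equation}
In particular $(Y',\Theta')$ is lc. The map $\phi$ is defined by a multiple of $A_1+G$, so it is an embedding away from $\Supp G$. Thus $E'=\phi_*E$ is a divisor, with coefficient one in $\Theta'$.

By adjunction, $K_{Y'}+\Theta'$ restricts on the normalization $V$ of $E'$ to $K_V+B$, where $(V,B)$ is lc. The coefficients of $B$ are again standard \cite[Lemma 4.1]{HMX14}. Writing $E_W$ for the strict transform of $E$ on $W$, we get
\begin{equation}\label{eq:lower}
M^{n-1}\cdot E_W=(K_V+B)^{n-1}\ge\delta_{n-1}.
\end{equation}

\smallskip
\noindent\textbf{Step 3: comparison with $D^n$.}
Let $\rho=\pi\circ g$. By \eqref{eq:M}, and because $D$ is integral,
\[
\rho_*M\le K_X+\pi_*\Gamma\le K_X+\Delta+D.
\]
Since $M$ is nef, the negativity lemma \cite[Lemma 3.39]{KM} gives
\[
M\le\rho^*(K_X+\Delta+D)\sim_\Q(1-c)\rho^*D.
\]
Both sides are nef, so we may replace the factors $M$ in an intersection product by $(1-c)\rho^*D$ one at a time. Together with \eqref{eq:lower} and $m_EE_W\le\rho^*D$, this yields
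\[
m_E\,\delta_{n-1}\le m_E\,M^{n-1}\cdot E_W\le M^{n-1}\cdot\rho^*D\le(1-c)^{n-1}D^n,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:epsilon}]
Let $X_j$ be a component of the normalization of $X$, with conductor $\Delta_j$, and let $D_j$ be the pullback of $D$. Then $\Delta_j$ is reduced and $D_j$ is an ample $\Z$-divisor with $D_j^n\le D^n=v/c^n$. Proposition \ref{prop:lct} shows that $(X_j,\Delta_j+(c+\epsilon)D_j)$ is lc for
\[
0\le\epsilon\le\frac{\delta_{n-1}\,c^n}{p(1-c)^{n-1}v}=\epsilon_0.
\]
This holds for every $j$, so $(X,(c+\epsilon)D)$ is slc.
\end{proof}

Let $J$ be the set of rational numbers $t$ with $c<t<\min\{1,c+\epsilon_0\}$. It is nonempty by Theorem \ref{thm:delta}. For $t\in J$, let $\cK_t$ be the stack of Theorem \ref{thm:KSBA} with $V=(t-c)^nv/c^n$. By Theorem \ref{thm:epsilon}, every object of $\cM_{\Zpq}$ is $t$-stable. Thus
\begin{equation}\label{eq:incl}
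\cM_{\Zpq}\text{ is a full subcategory of }\cK_t\text{ for every }t\in J.
\end{equation}
In particular, H-stable pairs are bounded. In the other direction, suppose that a pair in $\cK_t$ satisfies $pK_X+qD\sim0$. Since $t\ne c$, both $K_X$ and $D$ are $\Q$-Cartier, and $(-K_X)^n=v$. So the pair is $\Zpq$ H-stable as soon as $X$ is Cohen--Macaulay.

\subsection{Existence of limits}

We find the H-stable limit of a family among its $t$-stable limits, as one with the fewest components.

\begin{proposition}\label{prop:limit}
Let $T$ be a curve germ. After a finite base change, every object of $\cM_{\Zpq}(T^\times)$ extends to an object of $\cM_{\Zpq}(T)$.
\end{proposition}

\begin{proof}
By \eqref{eq:incl} and the properness of $\cK_t$, for each $t\in J$ the family has a $t$-stable extension after a finite base change, and the central fiber does not depend on the base change. Choose $t\in J$ for which this fiber has the fewest irreducible components. Let $(\cX,\cD)$ be the extension, let $X_0=\bigcup_{j\ge1} X_j$ be its central fiber, and let $\tau$ be a uniformizer on $T$.

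As $X_0$ is reduced, $\cX$ is regular at the generic points of $X_0$. A trivialization of $\cL_{p,q}$ over $T^\times$ therefore gives
\[
pK_{\cX}+q\cD\sim G=\sum g_jX_j,\qquad g_j\in\Z.
\]
After multiplying the trivialization by a power of $\tau$, we may assume that $\max g_j=0$.

It is enough to show that $G=0$. Indeed, $K_{\cX}$ and $\cD$ are then $\Q$-Cartier, all $\cL_{i,j}$ are compatible by Theorem \ref{thm:facts}(1), and $pK_{X_0}+qD_0\sim0$. Also $X_0$ is Cohen--Macaulay by Theorem \ref{thm:facts}(3). So $(\cX,\cD)$ lies in $\cM_{\Zpq}(T)$.

Suppose that $G\ne0$. Being connected and $S_2$, the fiber $X_0$ is connected in codimension one. Hence we can number its components so that $g_1=0$, $g_2<0$ and $\dim(X_1\cap X_2)=n-1$. Let $C\subset X_1$ be a general complete intersection curve. Since $X_0$ is Gorenstein in codimension one, $K_{\cX}$ is Cartier near $C$, and so $\cD$ and $G$ are $\Q$-Cartier near $C$. The effective divisor $-G$ meets $C$ without containing it, so $G\cdot C<0$. We can therefore choose a rational $s\in(c,t)$ with
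\begin{equation}\label{eq:neg}
(K_{\cX}+s\cD)\cdot C=\tfrac1p\,G\cdot C+(s-c)\,\cD\cdot C<0.
\end{equation}
This number is the same for all general $C$. It is computed on $X_0$, so base change does not affect it. We may thus assume that the $s$-stable extension $(\cX',\cD')$ also exists over $T$. We will show that $X_0'$ has fewer components than $X_0$, contrary to the choice of $t$.

Let $\cY$ and $\cY'$ be the normalizations of $\cX$ and $\cX'$, with conductors $\Delta$ and $\Delta'$. They have the same generic fiber. The components of their central fibers $Y_0$ and $Y_0'$ correspond bijectively to those of $X_0$ and $X_0'$. Keeping the names $\cD$ and $\cD'$ for the preimages, put
\[
L=K_{\cY}+Y_0+\Delta+s\cD,\qquad L'=K_{\cY'}+Y_0'+\Delta'+s\cD'.
\]
The divisor $L'$ is ample. For sufficiently divisible $m$, view sections of $mL$ and $mL'$ as rational $m$-canonical forms. The pairs $(\cY,Y_0+\Delta+t\cD)$ and $(\cY',Y'_0+\Delta'+s\cD')$ are lc by Theorem \ref{thm:facts}(1), and $s<t$. So a section of either $mL$ or $mL'$ has a pole of order at most $m$ along every prime divisor on every birational model. As $L$ and $L'$ agree over $T^\times$, it follows that
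\begin{equation}\label{eq:sections}
H^0(\cY,mL)=H^0(\cY',mL').
\end{equation}

\emph{Every component $F$ of $Y_0'$ is the birational transform of a component of $Y_0$.} Otherwise $F$ is not contained in the union $\Sigma\subset Y'_0$ of the centers of the components of $Y_0$. For large $m$ there is then a section $\sigma$ of $mL'$ vanishing on $\Sigma$ but not on $F$. Its pole along each component of $Y_0$ has order less than $m$. Hence $\sigma/\tau$ is a section of $mL$, and by \eqref{eq:sections} of $mL'$. This forces $\sigma$ to vanish on $F$, a contradiction.

\emph{The component $Y_1$ over $X_1$ is contracted on $\cY'$.} Otherwise some section of some $mL'$ does not vanish along its birational transform. By \eqref{eq:sections} this is a section of $mL$ not vanishing along $Y_1$. So $L$ has nonnegative degree on the birational transform in $Y_1$ of a general $C$. Near that curve $L$ is the pullback of $K_{\cX}+X_0+s\cD$, and $X_0\sim0$. This contradicts \eqref{eq:neg}.

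Thus $X'_0$ has fewer components than $X_0$, and we conclude that $G=0$.
\end{proof}

\subsection{Algebraicity}\label{ss:alg}

It remains to identify our stacks with closed substacks of $\cK_t$.

\begin{lemma}\label{lem:open}
Let $(\cX,\cD)\to S$ be a family with $\cL_{p,q}$ compatible. If the geometric fiber over $s\in S$ satisfies conditions {\upshape(a)} and {\upshape(b)} of Definition \ref{def:H}, then $\cL_{p,q}$ is trivial over a neighborhood of $s$.
\end{lemma}

\begin{proof}
The fiber $X_s$ is slc with $-K_{X_s}$ ample, so $H^1(X_s,\cO_{X_s})=0$ by Kodaira vanishing for slc varieties \cite[Theorem 1.7]{Fuj}. By cohomology and base change, a generator of $\cL_{p,q}|_{X_s}\cong\cO_{X_s}$ lifts to a section over a neighborhood of $s$. The sheaf $\cL_{p,q}$ is invertible near $X_s$, and this section generates it there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Fix $t\in J$. We first show that the inclusion \eqref{eq:incl} is representable and of finite type. Let $S\to\cK_t$ be a morphism from a scheme of finite type, and choose $m>0$ such that $mt\in\Z$ and $\cL_{m,mt}$ is invertible. Replace $S$ by the decomposition $S_{p,q}$ of Theorem \ref{thm:facts}(2). Then pass to the locus where the fiber is Cohen--Macaulay and $\cL_{p,q}$ is trivial on it. This locus is open by Lemma \ref{lem:open}, and it is exactly where the fibers are H-stable.

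Now $\cL_{i,j}$ is invertible for all $(i,j)$ in the subgroup $\Lambda\subset\Z^2$ generated by $(p,q)$ and $(m,mt)$. Hence, after any base change, compatibility of $\cL_{i,j}$ depends only on the class of $(i,j)$ modulo $\Lambda$. Since $t\neq c$, there are finitely many classes. Applying Theorem \ref{thm:facts}(2) once for each class gives a scheme of finite type that represents the fiber product of $\cM_{\Zpq}$ with the original $S$ over $\cK_t$.

So $\cM_{\Zpq}\to\cK_t$ is a representable monomorphism of finite type. Its properness can be tested on curve germs, and follows from Proposition \ref{prop:limit} and the separatedness of $\cK_t$. A proper monomorphism is a closed immersion. Thus $\cM_{\Zpq}$ is a closed substack of a proper Deligne--Mumford stack.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stack $\cM_{\Zpqs}$ is closed in $\cM_{\Zpq}$, so it is a proper Deligne--Mumford stack. We check that its $\C$-points are the $\Zpqs$ H-stable pairs.

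A $\C$-point of the closure of $\cU$ is the limit of a curve germ whose generic point lies in $\cU$. The family over that germ is a deformation as in Definition \ref{def:H}(d).

Conversely, let $(X,D)$ satisfy (a), (b) and (d), with deformation $(\cX,\cD)\to T$. Take $\epsilon$ rational in (a). By Theorem \ref{thm:facts}(1) and the openness of ampleness, the generic fiber satisfies (a) and all $\cL_{i,j}$ are compatible. The generic fiber satisfies (b) by Lemma \ref{lem:open}. Both fibers satisfy (c), by the constancy of intersection numbers and Theorem \ref{thm:facts}(3). So the deformation defines a morphism $T\to\cM_{\Zpq}$ sending $T^\times$ into $\cU$, and $(X,D)$ lies in the closure of $\cU$.
\end{proof}

\begin{remark}
The functor in \cite{DeV} is formulated over reduced bases. A family over a reduced base with H-stable fibers and with $K_{\cX/S}$ and $\cD$ $\Q$-Cartier is $t$-stable by Theorem \ref{thm:epsilon}. Its classifying map factors through the closed substack $\cM_{\Zpq}\subset\cK_t$, because it does so on points. Over such bases it therefore makes no difference whether compatibility is imposed on all $\cL_{i,j}$ or only on the $\cL_{i,0}$ and $\cL_{0,j}$.
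\end{remark}

\section{Surfaces of degree nine}\label{sec:nine}

According to \cite[Theorem 1.6]{DeV}, if $d$ is odd and $(X,D)$ is $(\PP^3,d,4)$ H-stable, then the components of the normalization of $(X,\frac4dD)$ are dlt. Boundedness in odd degree is deduced there from this statement. The following example shows that the statement does not hold, even for smoothable pairs. Boundedness and \cite[Theorem 1.2]{DeV} remain true, by Theorem \ref{thm:all}.

\begin{proposition}
There is a $(\PP^{3,\mathrm{sm}},9,4)$ H-stable pair $(X,D)$ such that $X$ is normal and $(X,\frac49D)$ is not dlt.
\end{proposition}

\begin{proof}
Let $x_0,x_1,x_2,x_3,y$ be coordinates on $\PP=\PP(1,1,1,1,3)$, and let $f(x_0,x_1,x_2)$ define a smooth plane cubic. Consider the flat family
\[
\cX=\{f=\tau y\}\subset\PP\times\Aff^1_\tau.
\]
Its fibers over $\tau\ne0$ are isomorphic to $\PP^3$. By adjunction $\omega_{\cX}\cong\cO_{\cX}(-4)$, so $K_{\cX}$ is $\Q$-Cartier.

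Let $X=\{f=0\}$ be the central fiber, and let $Q\subset\Aff^3$ be the affine cone over the cubic. The surface $Q$ is normal and lc, but not klt. The charts $x_i\ne0$ of $X$ are smooth for $i\le2$. The chart $x_3\ne0$ is $Q\times\Aff^1$. The chart $y\neq0$ is the quotient of $Q\times\Aff^1$ by an action of $\mu_3$ that is free away from the origin. Hence $X$ is normal and lc \cite[Proposition 5.20]{KM}, and it is not klt.

The line bundle $\cO_{\PP}(9)$ is globally generated. A general section cuts out a Cartier divisor $\cD\subset\cX$, whose central fiber $D$ is reduced with $(X,D)$ lc, by Bertini's theorem on a log resolution of $X$. Moreover $D$ is ample and $9K_X+4D\sim0$. So $(X,D)$ satisfies (a), (b) and (d) of Definition \ref{def:H}. If $(X,\frac49D)$ were dlt, it would be klt because $\lfloor\frac49D\rfloor=0$, and then $X$ would be klt.
\end{proof}

\begin{thebibliography}{HMX18}

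\bibitem[ABIP23]{ABIP} K.~Ascher, D.~Bejleri, G.~Inchiostro and Zs.~Patakfalvi, \emph{Wall crossing for moduli of stable log pairs}, Ann. of Math. \textbf{198} (2023), 825--866.

\bibitem[Bir22]{BirMod} C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

\bibitem[Bir23]{Bir} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. IH\'ES \textbf{137} (2023), 47--105; arXiv:2006.11238.

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~M\textsuperscript{c}Kernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[DeV19]{DeV} K.~DeVleming, \emph{Moduli of surfaces in $\PP^3$}, arXiv:1903.09230.

\bibitem[Fuj14]{Fuj} O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem[Hac04]{Hac} P.~Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. \textbf{124} (2004), 213--257.

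\bibitem[HMX13]{HMX13} C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{On the birational automorphisms of varieties of general type}, Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HMX18]{HMX18} C.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[Has03]{Has} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[Kol08]{Kol08} J.~Koll\'ar, \emph{Hulls and husks}, arXiv:0805.0576.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Tracts in Math. 231, Cambridge Univ. Press, 2023.

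\bibitem[KK10]{KK} J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM98]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KX20]{KX} J.~Koll\'ar and C.~Xu, \emph{Moduli of polarized Calabi--Yau pairs}, Acta Math. Sin. (Engl. Ser.) \textbf{36} (2020), 631--637.

\end{thebibliography}

\end{document}
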